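\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A finiteness criterion for base change of the fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\loc}{\mathrm{loc}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
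\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Bem}[Le]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}

\begin{document}

\begin{abstract}
We characterize the reduced connected proper schemes in positive characteristic for which Nori's base change conjecture holds: on every connected finite \'etale cover, the bundles trivialized by a fixed power of Frobenius must have a finite Tannaka group scheme. We then show that on every smooth projective curve of genus at least two base change fails already for the local fundamental group scheme. Finally, we list all reduced curves for which either group scheme satisfies base change.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a reduced connected proper scheme over an algebraically closed field $k$. Nori \cite{Nori} attached to $X$ and a base point a profinite group scheme $\pi(X)$, whose representations are the essentially finite vector bundles on $X$. He conjectured \cite[p.~89]{Nori} that for every algebraically closed extension $K$ of $k$ the homomorphism
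\[
h_X: \pi(X_K) \longrightarrow \pi(X)_K
\]
is an isomorphism. In characteristic zero this is a theorem of Grothendieck \cite[Exp.~X, Corollaire 1.8]{SGA1}. From now on $k$ has characteristic $p>0$.

Let $F$ be the absolute Frobenius morphism. A vector bundle $E$ is \emph{$F^e$-trivial} if $F^{e\ast}E$ is trivial, and \emph{$F$-trivial} if this holds for some $e$. The $F^e$-trivial bundles are the representations of $\pi^{\leq e}(X)$, the largest quotient of $\pi(X)$ of height at most $e$. The limit of these quotients is the local fundamental group scheme $\pi^{\loc}(X)$. We denote the corresponding base change maps by $h_X^{\leq e}$ and $h_X^{\loc}$.

Mehta and Subramanian \cite{MS1} disproved the conjecture using cuspidal curves. Pauly \cite{Pauly} found smooth counterexamples of genus $2$ in characteristic $2$. St\"abler \cite{Staebler} used syzygy bundles to give smooth counterexamples in every positive characteristic, namely certain plane curves and \'etale covers of them. These examples all come from families of $F$-trivial bundles, so that already $h_X^{\loc}$ is not an isomorphism.

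There are also general criteria. For smooth projective $X$, Mehta and Subramanian \cite{MS2} showed that $\pi^{\loc}$ satisfies base change if and only if for all $r$ and $e$ there are finitely many stable $F^e$-trivial bundles of rank $r$. Biswas and dos Santos \cite{BdS} showed that reducedness of the universal torsor is sufficient. Recently Li and Tian gave Tannakian criteria \cite{LT1} and proved that finiteness of $\pi^{\loc}(X)$ is sufficient \cite{LT2}. Elliptic curves show that this last condition is not necessary.

Our first result gives the finiteness condition that is both necessary and sufficient, in the full generality of Nori's conjecture. We call an $F$-trivial bundle \emph{irreducible} if it is irreducible as a representation. On a smooth curve this means that it is stable.

\begin{TheoA}
Let $X$ be a reduced connected proper $k$-scheme and let $K \neq k$.
\begin{enumerate}[(a)]
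\item For each $e \geq 1$ the following are equivalent: $h_X^{\leq e}$ is an isomorphism; there are finitely many irreducible $F^e$-trivial bundles of each rank; $\pi^{\leq e}(X)$ is a finite group scheme.
\item $h_X^{\loc}$ is an isomorphism if and only if $\pi^{\leq e}(X)$ is finite for all $e$.
\item $h_X$ is an isomorphism if and only if $\pi^{\leq e}(Y)$ is finite for all $e$ and all connected finite \'etale covers $Y$ of $X$.
\end{enumerate}
\end{TheoA}

The main point is the necessity of finiteness. If irreducible $F^e$-trivial bundles do not move in families, then a single finite torsor trivializes all $F^e$-trivial bundles, of all ranks. The idea is to vary the $p$-operation on the Lie algebra of a large finite quotient. This produces many central extensions by $\mu_p$, whereas the obstructions to lifting the torsor depend on a bounded number of parameters.

Our second result says that the failure of local base change found by Pauly and St\"abler occurs on every curve of genus at least two. No cover of the curve is needed, and ordinary curves are included.

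\begin{TheoB}
Let $X$ be any smooth connected projective curve of genus $g \geq 2$ over $k$. Then there are $r$ and $e$ such that $X$ carries infinitely many stable $F^e$-trivial bundles of rank $r$. In particular $h_X^{\loc}$ is not an isomorphism for any $K \neq k$.
\end{TheoB}

Theorem A is proved in Sections \ref{SHeight} and \ref{SCriterion}, and Theorem B in Sections \ref{SFamilies}--\ref{SAll}. In Section \ref{SSingular} we combine them to decide both base change problems for all reduced curves.

Throughout, $K \neq k$ is algebraically closed, bundles are counted up to isomorphism, and base points are omitted from the notation.

\section{Quotients of bounded height}
\label{SHeight}

In this section we fix notation and prove two lemmas needed for Theorem A. Here $X$ is reduced, connected and proper over $k$.

We use the following standard facts (cf.\ \cite[Chapters I and II]{Nori}). The finite quotients $G$ of $\pi(X)$ correspond to the pointed $G$-torsors $q: P_G \to X$ with $H^0(P_G, \OO) = k$. The representations of $G$ are the bundles that become trivial on $P_G$. Since $H^0((P_G)_K, \OO) = K$, the maps $h_X$, $h_X^{\loc}$ and $h_X^{\leq e}$ are faithfully flat. Hence such a map is an isomorphism if and only if every representation of its source becomes trivial on $(P_G)_K$, for some finite quotient $G$ of $\pi(X)$, $\pi^{\loc}(X)$ or $\pi^{\leq e}(X)$, respectively. A bundle is essentially finite if and only if it becomes $F$-trivial on a connected finite \'etale cover. In particular, direct images along finite \'etale covers preserve essential finiteness.

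Fix $e$, and let $Z$ be the scheme $X$ with the $k$-structure that makes $F^e: Z \to X$ a $k$-morphism. If $G$ is a finite quotient of $\pi^{\leq e}(X)$, then $Z \times_X P_G = Z \times G$. We put
\[
\Gamma_e(G) = \ker\bigl(\Pic_{P_G} \longrightarrow \Pic_{Z \times G}\bigr).
\]
As $Z \times G \to P_G$ is finite and surjective, the points of $\Gamma_e(G)$ are numerically trivial. Thus $\Gamma_e(G)$ is a group scheme of finite type \cite[Exp.~XIII, \S 4]{SGA6}. Since $q$ is affine, $q_\ast$ commutes with base change. Therefore
\begin{equation}
\label{Push}
q_\ast L \text{ is $F^e$-trivial of rank $|G|$ for every $L$ in $\Gamma_e(G)(k)$ or $\Gamma_e(G)(K)$.}
\end{equation}

\begin{Le}
\label{LCharacters}
Let $G' \to G$ be finite quotients of $\pi(X)$. Consider the numerically trivial line bundles on $(P_G)_K$ that are quotients of $q^\ast E$ for some bundle $E$ on $X_K$ which is trivial on $(P_{G'})_K$. There are finitely many of them, and all are defined over $k$.
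\end{Le}
\begin{proof}
On the connected proper scheme $(P_{G'})_K$ such a line bundle is globally generated and numerically trivial, hence trivial. So it is associated with a character of $\ker(G' \to G)_K$. A finite group scheme over $k$ has finitely many characters and acquires no new ones over $K$.
\end{proof}

Cohomology with coefficients in a group scheme is taken in the flat topology. For projective $Y$ the next lemma is immediate from the representability theorem of Bragg and Olsson \cite{BO}. For proper $Y$ we deduce it from another of their results.

\begin{Le}
\label{LH2}
Let $Y$ be a proper $k$-scheme, possibly non-reduced. There is an integer $d$ such that, for every algebraically closed field $\Omega \supseteq k$, each class in $H^2(Y_\Omega, \mu_p)$ is defined over an algebraically closed subfield of transcendence degree at most $d$ over $k$.
\end{Le}
\begin{proof}
The derived Hoobler sequence \cite[\S 1]{BO} is a fiber sequence
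\[
R\Gamma(\Spec R, \mu_p)[1] \longrightarrow F_\ast LZ\Omega^1_R \longrightarrow L\Omega^1_R,
\]
functorial in the $\mathbb{F}_p$-algebra $R$. Here $L\Omega^1_R$ is the cotangent complex and $LZ\Omega^1$ is the derived functor of closed $1$-forms. By the Cartier isomorphism for polynomial rings, the middle term is an extension of $L\Omega^1_R$ by the cone of $R \to F_\ast R$. So the last two terms define bounded above complexes on $Y$ with coherent cohomology, and they commute with extensions of perfect ground fields. Using a finite affine cover of $Y$ we obtain finite-dimensional $k$-vector spaces $V_0, V_1, V_2$ and an exact sequence of groups
\[
V_0 \otimes_k \Omega \longrightarrow H^2(Y_\Omega, \mu_p) \longrightarrow V_1 \otimes_k \Omega \longrightarrow V_2 \otimes_k \Omega,
\]
natural in $\Omega$. The image of a class $\alpha$ in $V_1 \otimes \Omega$ is defined over an algebraically closed field $\Omega_1$ of transcendence degree at most $\dim V_1$. By exactness over $\Omega_1$ it is the image of a class $\alpha_1$ over $\Omega_1$. Then $\alpha - \alpha_1$ comes from $V_0 \otimes \Omega$, so $d = \dim V_0 + \dim V_1$ works.
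\end{proof}

\section{A criterion for base change}
\label{SCriterion}

In this section we prove Theorem A. We use the equivalence between finite group schemes of height at most one and finite-dimensional restricted Lie algebras \cite[II, \S 7]{DG}. The extensions in the next proof go back to Hochschild \cite{Hochschild}, and we recover them from line bundles as Mumford does for theta groups \cite[\S 23]{Mumford}. By $[\hh, \hh]$ we mean the linear span of the brackets, not its closure under the $p$-operation.

\begin{Prop}
\label{PDerived}
Let $e \geq 1$ and assume that $Q = \pi^{\leq e-1}(X)$ is finite. Let $G$ be a finite quotient of $\pi^{\leq e}(X)$ dominating $Q$, and put $H = \ker(G \to Q)$ and $\hh = \Lie H$. Then $H$ has height at most one. If $\Gamma_e(G)$ is finite, then $\dim [\hh,\hh]$ is bounded by a constant depending only on $X$ and $e$.
\end{Prop}
\begin{proof}
The quotient of $G$ by its Frobenius kernel has height at most $e-1$, so it is a quotient of $Q$. This proves the first claim.

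Write $P = P_G$ and $Y = P_Q$, so that $P \to Y$ is an $H$-torsor. Let $d$ be the integer of Lemma \ref{LH2} for $Y$, let $d' = \dim \Pic_{Z \times Q}$, and let $n = \dim \hh$. We show that $\dim[\hh,\hh] \leq d + d'$.

Let $\Omega$ be algebraically closed of infinite transcendence degree over $k$. For a $p$-linear map $\chi: \hh_\Omega \to \Omega$ we equip the direct sum of Lie algebras $\hh_\Omega \oplus \Omega$ with the $p$-operation
\[
(v, a)^{[p]} = (v^{[p]}, a^p + \chi(v)).
\]
This defines a central extension $1 \to \mu_p \to H_\chi \to H_\Omega \to 1$. Let $o(\chi) \in H^2(Y_\Omega, \mu_p)$ be the obstruction to lifting $P_\Omega \to Y_\Omega$ to an $H_\chi$-torsor. Addition of the $\chi$ corresponds to the Baer sum, so $o$ is additive. It also commutes with $\operatorname{Aut}(\Omega/k)$. By the transcendence degree of $\chi$ we mean that of its values on a $k$-basis of $\hh$.

\emph{Claim 1: There is $\chi_0$ with $o(\chi_0) = 0$ and of transcendence degree at least $n - d$ over $k$.} Take $\chi$ of transcendence degree $n$. The class $o(\chi)$ is defined over an algebraically closed field $\Omega_1$ of transcendence degree at most $d$. Then $\chi$ has transcendence degree $m \geq n-d$ over $\Omega_1$. Choose $\sigma \in \operatorname{Aut}(\Omega/\Omega_1)$ such that $\sigma\chi$ has transcendence degree $m$ over $\Omega_1(\chi)$. Since $o(\sigma\chi) = o(\chi)$, we can take $\chi_0 = \sigma\chi - \chi$.

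Let $\widehat{H}$ be the push-out of $H_{\chi_0}$ along $\mu_p \to \Gm$. By Claim 1 the torsor $P_\Omega$ lifts to an $\widehat{H}$-torsor $\widehat{P} \to Y_\Omega$. The $\Gm$-torsor $\widehat{P} \to P_\Omega$ defines a line bundle $L$ on $P_\Omega$.

\emph{Claim 2: $L$ is defined over an algebraically closed field $\Omega_2$ of transcendence degree at most $d'$ over $k$.} The pull back of $P \to Y$ along $Z \times Q \to Y$ is $Z \times G \to Z \times Q$. The scheme $Q_\Omega$ is artinian with algebraically closed residue field, so $H^2(Q_\Omega, \Gm) = 0$. Hence the torsor $G_\Omega \to Q_\Omega$ lifts to $\widehat{H}$, and the resulting line bundle on the finite scheme $G_\Omega$ is trivial. We now have two lifts of the same torsor over $(Z \times Q)_\Omega$. As the extension is central, they differ by a $\Gm$-torsor on $(Z \times Q)_\Omega$. So the image of $L$ in $\Pic_{Z \times G}(\Omega)$ comes from $\Pic_{Z \times Q}(\Omega)$, and it is therefore rational over a field $\Omega_2$ as claimed. The fiber of $\Pic_P \to \Pic_{Z \times G}$ over this point is finite, because $\Gamma_e(G)$ is. Thus $L$ is defined over $\Omega_2$ too.

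Since $H^0(P, \OO) = k$, the group $\widehat{H}$ is the group scheme of all automorphisms of the $\Gm$-torsor $\widehat{P}$ that cover the action of a point of $H$ on $P$. By Claim 2 the extension $\widehat{H}$ is therefore defined over $\Omega_2$. The associated extension of Lie algebras splits over $\Omega$ if we ignore the $p$-operation. This is a linear condition, so it splits over $\Omega_2$. With respect to a splitting over $\Omega_2$ the $p$-operation is described by some $\chi_1$ defined over $\Omega_2$. Our two splittings differ by a linear form $\lambda$ on $(\hh/[\hh,\hh])_\Omega$, and
\[
\chi_1(v) = \chi_0(v) + \lambda(v)^p - \lambda(v^{[p]}).
\]
Hence $\chi_0$ has transcendence degree at most $d' + n - \dim[\hh,\hh]$. Comparison with Claim 1 gives the bound.
\end{proof}

\begin{Theo}
\label{THeight}
For $e \geq 1$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\pi^{\leq e}(X)$ is finite.
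\item $h_X^{\leq e}$ is an isomorphism.
\item Every $F^e$-trivial bundle on $X_K$ is trivial on $(P_{G'})_K$ for some finite quotient $G'$ of $\pi(X)$.
\item There are finitely many irreducible $F^e$-trivial bundles of each rank on $X$.
\item $\Gamma_e(G)$ is finite for every finite quotient $G$ of $\pi^{\leq e}(X)$.
\end{enumerate}
\end{Theo}
\begin{proof}
The implications (i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iii) are clear.

(i)$\Rightarrow$(ii). We spread out, as in \cite{LT2}. Let $P$ be the torsor of $\pi^{\leq e}(X)$ and let $E$ be $F^e$-trivial on $X_K$. Then $E$ comes from a bundle $\mathcal{E}$ on $X \times T$ that is trivial on $Z \times T$, where $T$ is the spectrum of a finitely generated subalgebra of $K$. The pull back of $\mathcal{E}$ to $P \times T$ is trivial over every closed point of $T$. Since $H^0(P,\OO) = k$, Grauert's theorem shows that it comes from $T$. Hence $E$ is trivial on $P_K$.

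(iii)$\Rightarrow$(v). Each $L \in \Gamma_e(G)(K)$ is a quotient of $q^\ast q_\ast L$. By \eqref{Push} and Lemma \ref{LCharacters} it is defined over $k$. As $K \neq k$, the finite type scheme $\Gamma_e(G)$ has dimension zero.

(iv)$\Rightarrow$(v). Let $L \in \Gamma_e(G)(k)$ and choose a composition series of the representation $q_\ast L$. The first step whose pull back maps non-trivially to $L$ yields a non-zero map $q^\ast E \to L$, with $E$ irreducible of rank at most $|G|$. This map is surjective. Indeed, on a torsor $P_{G''}$ dominating $P_G$ and trivializing $q_\ast L$, both $E$ and $L$ are trivial (see the proof of Lemma \ref{LCharacters}), so the map is given by constants. By (iv), one torsor $P_{G'}$ trivializes all possible $E$. So $\Gamma_e(G)(k)$ is finite by Lemma \ref{LCharacters}.

(v)$\Rightarrow$(i). We use induction on $e$, the group $\pi^{\leq 0}(X)$ being trivial. For $G$ of height at most $e-1$ we have $\Gamma_{e-1}(G) \subseteq \Gamma_e(G)$. Hence $Q = \pi^{\leq e-1}(X)$ is finite. By Proposition \ref{PDerived} there is a finite quotient $G_0$ of $\pi^{\leq e}(X)$ dominating $Q$ for which $\dim[\hh_0,\hh_0]$ is maximal. Let $G$ be any finite quotient of $\pi^{\leq e}(X)$ dominating $G_0$, and put $A = \ker(G \to G_0)$. The surjection $\hh \to \hh_0$ is injective on $[\hh,\hh]$, so its kernel $\Lie A$ is abelian. Since $A$ has height at most one, $A$ is commutative.

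Torsors under $A$ on $P_{G_0}$ correspond to homomorphisms from the Cartier dual $A^D$ to $\Pic_{P_{G_0}}$. Consider the homomorphism given by $P_G \to P_{G_0}$. It is injective: otherwise the torsor induced by some non-trivial quotient of $A$ would be trivial, contradicting $H^0(P_G,\OO) = k$. It factors through $\Gamma_e(G_0)$, because the torsor $Z \times G \to Z \times G_0$ is pulled back from the finite scheme $G_0$. Thus $|G| \leq |G_0| \cdot |\Gamma_e(G_0)|$ for all $G$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) is contained in Theorem \ref{THeight}. If $h_X$ or $h_X^{\loc}$ is an isomorphism, then condition (iii) holds for all $e$. Conversely $h_X^{\loc}$ is the limit of the $h_X^{\leq e}$. This proves (b).

For (c), assume that $h_X$ is an isomorphism and let $u: Y \to X$ be a connected finite \'etale cover. If $V$ is essentially finite on $Y_K$, then $u_\ast V$ is a representation of $\pi(X)_K$. Hence $u^\ast u_\ast V$ and its quotient $V$ are representations of $\pi(Y)_K$. So $h_Y$ is an isomorphism and all $\pi^{\leq e}(Y)$ are finite.

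Conversely, assume that all these group schemes are finite and let $E$ be essentially finite on $X_K$. Finite \'etale covers of $X_K$ are defined over $k$ \cite[Exp.~X, Corollaire 1.8]{SGA1}, so $u^\ast E$ is $F^e$-trivial for some $u: Y \to X$ and some $e$. By (a), $u^\ast E$ is a representation of $\pi^{\leq e}(Y)_K$. It therefore embeds in $V_K$, where $V$ is a sum of copies of the regular representation of $\pi^{\leq e}(Y)$. Then $E \subseteq (u_\ast V)_K$ is a representation of $\pi(X)_K$.
\end{proof}

\section{Families of $F$-trivial bundles on a curve}
\label{SFamilies}

In this section we show how one suitable connection gives rise to infinitely many stable $F^e$-trivial bundles. Until the end of Section \ref{SAll}, $X$ is a smooth connected projective curve of genus $g \geq 2$ and $p$-rank $f$, with canonical bundle $\omega$ and Jacobian $J$. By Theorem \ref{THeight}, Theorem B amounts to the statement
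\begin{equation}
\label{Goal}
\pi^{\leq e}(X) \text{ is infinite for some } e. \tag{$\ast$}
\end{equation}

A connection is \emph{dormant} if its $p$-curvature vanishes. By Cartier descent \cite[\S 5]{Katz}, $E \mapsto F^\ast E$ is an equivalence between bundles and bundles with a dormant connection. For $\eta \in H^0(\omega)$ the $p$-curvature of $d + \eta$ is $F^\ast(\eta - C\eta)$, where $C$ is the Cartier operator. The map $1 - C$ is surjective on $H^0(\omega)$, and its kernel is an $\mathbb{F}_p$-space spanned by $f$ linearly independent forms. Since the $p$-curvature is always horizontal, we obtain:
\begin{equation}
\label{Scalar}
\text{if $\nabla$ has scalar $p$-curvature, then $\nabla + \eta$ is dormant for some $\eta \in H^0(\omega)$.}
\end{equation}
In local computations $z$ is a local coordinate and $\partial = d/dz$, so that $\partial^p = 0$. We then trivialize $\omega$ by $dz$.

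We call line bundles $N_1, \ldots, N_m$ \emph{admissible} if they have $p$-power order and $N_1^{i_1} \otimes \dots \otimes N_m^{i_m}$ is non-trivial whenever $0 \leq i_j < p$ and not all $i_j$ vanish. Let $J_0 \subseteq J$ be the Zariski closure of the points of $p$-power order. It is an abelian subvariety of $p$-rank $f$. If $f \geq 1$, the admissible tuples are dense in $J_0^m$.

For an admissible tuple put $N = \bigoplus N_j$, and let $R$ be the quotient of $\Sym N$ by the ideal generated by the $p$th powers of local sections of $N$. This is a direct sum of line bundles of $p$-power order, in which $\OO_X$ occurs exactly once. The following construction is modelled on baby Verma modules with varying highest weight.

\begin{Le}
\label{LFamily}
Let $D$ be a dormant connection on $R$ which is a derivation of the algebra $R$, and let $b: N \to \omega$ be its component from $N$ to $\OO_X \otimes \omega$. Let $c \in H^0(N \otimes \omega)$. Assume that $b(c) \neq 0$ in $H^0(\omega^2)$ and that, locally, $D_\partial^{p-1}(c)$ lies in $\OO_X \subset R$. Then \eqref{Goal} holds.
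\end{Le}
\begin{proof}
For $\lambda \in k$ the $p$-curvature of $D + \lambda c$ is multiplication by $\lambda^p c^p + \lambda D_\partial^{p-1}(c)$. It is scalar because $c^p = 0$. By \eqref{Scalar} some connection $\nabla_\lambda = D + \lambda c + \eta_\lambda$ is dormant. It descends to a bundle $E_\lambda$ with $F^\ast E_\lambda = R$. So all $E_\lambda$ are $F^e$-trivial for one fixed $e$.

Suppose that $W$ is a direct sum of line bundles of degree zero in which $\OO_X$ occurs once. The decomposition $W = \OO_X \oplus W_+$ is then canonical. To a connection $\nabla$ on $W$ attach the composite $I(\nabla) \in H^0(\omega^2)$ of its two off-diagonal blocks $\OO_X \to W_+ \otimes \omega$ and $W_+ \to \omega$. This is an isomorphism invariant. Let $W'$ be a horizontal subbundle of degree zero. As $W$ is polystable, $W'$ is a direct summand compatible with the decomposition. If $\OO_X \subseteq W'$, the first block takes values in $W' \otimes \omega$, so $W'$ has the same invariant as $W$. Otherwise the second block vanishes on $W'$, so $W/W'$ has the same invariant as $W$.

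Now $I(\nabla_\lambda) = \lambda\, b(c)$. Hence $E_\lambda$ has an irreducible subquotient whose Frobenius pull back has invariant $\lambda\, b(c)$. This gives infinitely many irreducible representations of $\pi^{\leq e}(X)$.
\end{proof}

Let $B = F_\ast \OO_X/\OO_X \subset F_\ast\omega$ be the sheaf of locally exact forms. We have $\chi(B) = 0$ and $B^\vee \otimes \omega \cong B$ \cite[\S 4.1]{Raynaud}.

\begin{Prop}
\label{PFamily}
Each of the following conditions implies \eqref{Goal}.
\begin{enumerate}[(a)]
\item For some admissible tuple there is a dormant connection on $\OO_X \oplus N$ whose off-diagonal blocks $c: \OO_X \to N \otimes \omega$ and $b: N \to \omega$ satisfy $b(c) \neq 0$.
\item There is a line bundle $M$ such that $N = F^\ast M$ is admissible and $H^0(B \otimes M) \neq 0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Let $v$ generate the summand $\OO_X$. The connection extends to a dormant derivation $\nabla$ of $\Sym(\OO_X \oplus N)[v^{-1}]$. We identify the part of degree zero with $\Sym N$ via $n \mapsto n/v$. The ideal of $p$th powers is horizontal, so $\nabla$ induces a dormant derivation $D$ of $R$. Its component $N \to \omega$ is $b$. We have $\nabla v = (a + c)v$ for some $a \in H^0(\omega)$. Thus $\nabla$ is given by $D + a + c$ in degree one, and this connection is dormant too. In $R$ this says $D_\partial^{p-1}(c) = -a^p - \partial^{p-1}a \in \OO_X$, so Lemma \ref{LFamily} applies.

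(b) By Riemann--Roch and Serre duality, also $H^0(B \otimes M^{-1}) \neq 0$. So there are non-zero locally exact forms $c \in H^0(N \otimes \omega)$ and $b \in H^0(N^{-1} \otimes \omega)$. Let $D$ be the derivation of $R$ that acts on $N$ as the canonical connection plus $b$. For a local horizontal generator $u$ of $N$ we have $D_\partial = \partial + b(z)\,\partial/\partial u$ and $c = c(z)u$, where $\partial^{p-1}b(z) = \partial^{p-1}c(z) = 0$. The first equation gives $D_\partial^p(u) = 0$, so $D$ is dormant. The second gives $D_\partial^{p-1}(c) \in \OO_X$. Again Lemma \ref{LFamily} applies.
\end{proof}

\section{Curves of genus two}
\label{SGenusTwo}

In this section we prove \eqref{Goal} for $g = 2$ and $f \geq 1$, and we assume these two conditions throughout. Consider the following irreducible curves in $J$, where $P \in X$ is fixed:
\[
\Delta = \{\OO_X(2Q) \otimes \omega^{-1} : Q \in X\}, \qquad \Delta_P = \{\OO_X(P+Q) \otimes \omega^{-1} : Q \in X\}.
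\]
Each of them generates $J$, so none is an abelian subvariety. As $\dim J_0 \geq 1$, none of them contains $J_0$.

For odd $p$ we look for subsheaves of $F_\ast L$, a device used for Frobenius-destabilized bundles in \cite{LP}.

\begin{Le}
\label{LQuot}
Every bundle of rank $m \geq 3$ and degree $m-1$ on $X$ has a subsheaf of rank two with trivial determinant.
\end{Le}
\begin{proof}
Let $\mathcal{U}$ be the stack of such bundles, which is smooth and irreducible. Let $\mathcal{Q} \to \mathcal{U}$ be the relative Quot scheme of subsheaves of rank two and degree zero. The determinant of the subsheaf gives a proper morphism $\mathcal{Q} \to \mathcal{U} \times J$. It is surjective as soon as it is \'etale at one point.

Let $V$ be the direct sum of a general line bundle of degree two and $m-3$ general line bundles of degree one. Then $H^1(V) = 0$ and $H^0(V)$ is spanned by one section $\sigma$. The map $\sigma^\ast: H^1(V^\vee) \to H^1(\OO_X)$ is surjective. Choose $\epsilon_1, \epsilon_2$ mapping to a basis, and let $0 \to \OO_X^2 \to W \to V \to 0$ be the extension they define. Since $H^1(V) = 0$, the map $\mathcal{Q} \to \mathcal{U}$ is smooth at this point, with relative tangent space $H^0(V)^2$. On that space the derivative of the determinant is $(a_1\sigma, a_2\sigma) \mapsto \pm(a_1\sigma^\ast\epsilon_1 + a_2\sigma^\ast\epsilon_2)$, which is bijective.
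\end{proof}

\begin{Prop}
\label{POdd}
If $p$ is odd, then \eqref{Goal} holds.
\end{Prop}
\begin{proof}
Choose $L \neq \OO_X$ of $p$-power order with $L^2 \notin \Delta$. Then $L^2$ is admissible. The bundle $F_\ast L$ has rank $p$ and degree $p-1$. By Lemma \ref{LQuot} it has a subsheaf $E$ of rank two with trivial determinant.

Suppose that $E$ has a line subbundle $M$ of degree $\geq 0$. The adjoint map $F^\ast M \to L$ is non-zero, hence an isomorphism. So $M^{-1} = E/M$ embeds in $F_\ast L/M = B \otimes M$, and Proposition \ref{PFamily}(b) applies to $M^2$.

Otherwise $E$ is stable, and $F^\ast E$ has no horizontal line subbundle of degree $\geq 0$. The kernel of $F^\ast E \to L$ is $L^{-1}(D)$ for some divisor $D \geq 0$, and its second fundamental form $\sigma \in H^0(L^2 \otimes \omega(-2D))$ is non-zero. Since $L^2 \notin \Delta$, this forces $D = 0$. Thus $F^\ast E$ is an extension of $L$ by $L^{-1}$, with class $\epsilon \in H^1(L^{-2})$. Local splittings induce local connections on $L^{-1}$, whose differences represent $\pm\epsilon\sigma \in H^1(\omega)$. So $\pm\epsilon\sigma$ is the Atiyah class of $L^{-1}$, which vanishes as $\deg L = 0$. But $\sigma$ spans the one-dimensional space $H^0(L^2 \otimes \omega)$, so $\epsilon = 0$ by Serre duality. Hence $F^\ast E = L^{-1} \oplus L$, and neither summand is horizontal. After tensoring with a dormant connection on $L$ we can apply Proposition \ref{PFamily}(a).
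\end{proof}

In characteristic two we write down a connection of rank three.

\begin{Prop}
\label{PEven}
If $p = 2$, then \eqref{Goal} holds.
\end{Prop}
\begin{proof}
Let $\iota$ be the hyperelliptic involution. For $M \neq \OO_X$ in $J$ let $D_M$ be the unique divisor in $|M \otimes \omega|$, so that $D_{M^{-1}} = \iota D_M$. Since $J_0$ is contained neither in $\Delta$ nor in any $\Delta_P$, for general $M \in J_0$ the divisor $D_M$ is reduced and avoids any given finite set. In particular it avoids the fixed points of $\iota$, and is then disjoint from $\iota D_M$. Hence we can choose admissible $L_1, L_2$, and $L_3 = \OO_X$, such that non-zero sections
\[
a_{ij} \in H^0(L_i \otimes L_j^{-1} \otimes \omega) \qquad (i \neq j)
\]
have reduced and pairwise disjoint divisors. Below, $\{i,j,l\} = \{1,2,3\}$. Put
\[
q_l = a_{ij}a_{ji} \in H^0(\omega^2), \qquad u = a_{12}a_{23}a_{31}, \quad \bar{u} = a_{21}a_{32}a_{13} \in H^0(\omega^3).
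\]
After scaling one section we have $\bar{u} = \iota^\ast u \neq u$.

In characteristic two the rule $a\,dz \mapsto (\partial a)\,dz^2$ is a well-defined connection on $\omega$. We write $d$ for it and for the induced connections on the powers of $\omega$; then $d \circ d = 0$. Write $X$ as $y^2 + h(x)y = h_1(x)$ with $\deg h \leq 3$ and $\deg h_1 \leq 6$, and put $\eta = dx/h$. The space $H^0(\omega^2)$ has the basis $x^i\eta^2$ $(i \leq 2)$, and $H^0(\omega^3)$ has the basis $x^i\eta^3$ $(i \leq 3)$, $y\eta^3$. It follows that $dq_l = \gamma_l h\eta^3$ and $u + \bar{u} = \gamma h\eta^3$ with constants $\gamma_l, \gamma$. These are non-zero, since $q_l$ has simple zeros and $u \neq \bar{u}$. Multiply both $a_{ij}$ and $a_{ji}$ by $\sqrt{\gamma_i}\sqrt{\gamma_j}/\gamma$. Then
\[
dq_1 = dq_2 = dq_3 = u + \bar{u}.
\]
In particular $du = d\bar{u}$. Differentiating $u\bar{u} = q_1q_2q_3$ now gives $du = q_1q_2 + q_1q_3 + q_2q_3$. For the rational $1$-forms $\theta_{ij} = a_{il}a_{lj}/a_{ij}$ these identities read
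\begin{equation}
\label{Theta}
\theta_{ij} + \theta_{ji} = dq_l/q_l, \qquad \theta_{12} + \theta_{23} + \theta_{31} = du/u.
\end{equation}
At a zero of $a_{ij}$ the form $\theta_{ji}$ is regular, so $\theta_{ij}$ has a simple pole with residue $1$. Therefore $\nabla_{ij}(a_{ij}) = \theta_{ij}a_{ij}$ defines a regular connection on $L_i \otimes L_j^{-1} \otimes \omega$. By \eqref{Theta} there are connections $\nabla_i$ on the $L_i$ which, together with $d$, induce all the $\nabla_{ij}$.

Let $\nabla$ be the connection on $L_1 \oplus L_2 \oplus L_3$ with diagonal entries $\nabla_i$ and off-diagonal entries $a_{ij}$. The $(i,j)$ entry of its $2$-curvature is $\nabla_{ij}(a_{ij}) + a_{il}a_{lj} = 0$. So the $2$-curvature is diagonal. It is horizontal and all $a_{ij}$ are non-zero, so it is scalar. By \eqref{Scalar} we can make $\nabla$ dormant without changing the $a_{ij}$. Since $b(c) = q_1 + q_2 \neq 0$, Proposition \ref{PFamily}(a) applies.
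\end{proof}

\section{Curves of arbitrary genus}
\label{SAll}

In this section we treat the cases $f \leq g-2$ and $f \geq 2$, which completes the proof of Theorem B. In the first case unipotent bundles suffice.

\begin{Prop}
\label{PSmall}
If $f \leq g-2$, then \eqref{Goal} holds.
\end{Prop}
\begin{proof}
As $X$ is a curve, unipotent bundles correspond to finite-dimensional continuous modules over the non-commutative power series ring $\Lambda = k\langle\langle x_1, \ldots, x_g \rangle\rangle$ \cite[Chapter IV]{Nori}. If $\mm$ is its maximal ideal, then $\mm/\mm^2 = H^1(\OO_X)^\vee$. Frobenius pull back is induced by a continuous $p^{-1}$-linear ring endomorphism $\phi$ of $\Lambda$, which on $\mm/\mm^2$ is dual to Frobenius. A module is $F^e$-trivial if and only if it is killed by all $\phi^e(x_i)$. Let $\Lambda_e$ be the quotient of $\Lambda$ by the closed ideal that these elements generate.

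Put $m = g - f \geq 2$. The nilpotent part of $\phi$ on $\mm/\mm^5$ surjects onto its nilpotent part on $\mm/\mm^2$, which has dimension $m$. So we can choose the generators and $e$ such that $\phi^e(x_i) \in \mm^5$ for $i \leq m$, while $x_{m+1}, \ldots, x_g$ span the part of $\mm/\mm^2$ on which $\phi$ is bijective. Then $x_1, \ldots, x_m, \phi^e(x_{m+1}), \ldots, \phi^e(x_g)$ are again free generators. Hence $\Lambda_e$ has a presentation with $m$ generators and $m$ relations of order at least five. As $1 - mt + mt^5 < 0$ for $t = 2/3$, the Golod--Shafarevich theorem \cite[\S 2]{Ershov} shows that $\Lambda_e$ has infinite dimension. The modules $\Lambda_e/\mm^n\Lambda_e$ are thus representations of $\pi^{\leq e}(X)$ of unbounded Loewy length. This is impossible for a finite group scheme.
\end{proof}

For $f \geq 2$ we deform a diagonal dormant connection on $\OO_X^3$. We need two lemmas. The first controls the dormant connections on the trivial bundle. The second solves the deformation problem to first order.

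\begin{Le}
\label{LCommute}
Assume that $\pi^{\leq 1}(X)$ is finite. Let $\eta_1, \ldots, \eta_g$ be a basis of $H^0(\omega)$ and let $A = \sum A_i\eta_i$ with $A_i \in \gl_r(k)$. If $d + A$ is dormant, then the $A_i$ commute.
\end{Le}
\begin{proof}
Dormant connections on trivial bundles correspond to representations of $\pi^{\leq 1}(X)$, and there are finitely many irreducible ones. So only finitely many scalars occur as eigenvalues of commutators of coefficient matrices, taking all ranks together.

Suppose that $w = [A_i, A_j] \neq 0$ and let $\lambda \in k$. Let $\mathfrak{U}$ be the enveloping algebra of $\gl_r$. The module $\mathfrak{U}/\mathfrak{U}(w - \lambda)$ is non-zero by the Poincar\'e--Birkhoff--Witt theorem. Let $\rho$ be a simple quotient of it. Then $\rho$ is finite-dimensional, the central elements $v^p - v^{[p]}$ act by scalars, and $\lambda$ is an eigenvalue of $\rho(w)$.

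Write locally $A = a\,dz$. By Jacobson's formula, $(\partial + \rho(a))^p = \rho(a)^p + \rho(a')$ for a section $a'$ of $\gl_r \otimes \OO_X$ that does not depend on the representation. The standard representation shows that $a' = -a^{[p]}$. So $d + \rho(A)$ has scalar $p$-curvature, and $d + \rho(A) + \eta$ is dormant for some $\eta$. The commutator of its $i$th and $j$th coefficients is $\rho(w)$. Since $\lambda$ was arbitrary, this is a contradiction.
\end{proof}

\begin{Le}
\label{LCubic}
Let $U$ be a vector space with basis $\eta_1, \eta_2$, and let $O \subset \gl_3 \otimes U$ be the conjugacy class of $\diag(\eta_1, \eta_2, 0)$. There is a basis $t_1, t_2$ of $U^\vee$ such that, with $t_3 = 0$, the set of $A = (a_{ij}) \in O$ satisfying
\begin{equation}
\label{FirstOrder}
a_{ij} \neq 0 \quad \text{and} \quad \langle t_i - t_j, a_{ij} \rangle = 0 \qquad \text{for all } i \neq j
\end{equation}
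is non-empty and has dimension at most two.
\end{Le}
\begin{proof}
We may add scalar matrices and apply $\mathrm{GL}(U)$. So it suffices to fix $t_1, t_2$ and prove the assertion for the class of $\diag(w_1,w_2,w_3)$, where $(w_1,w_2,w_3) \in U^3$ is general. Again $\{i,j,l\} = \{1,2,3\}$.

Let $\ell_l$ span the kernel of $t_i - t_j$. The vectors $\ell_1, \ell_2, \ell_3$ are pairwise independent, and \eqref{FirstOrder} says that $a_{ij} = \lambda_{ij}\ell_l$ with $\lambda_{ij} \in k^\times$. If the two coefficients of $A = A_1\eta_1 + A_2\eta_2$ commute, then
\begin{equation}
\label{Wedge}
(a_{ii} - a_{jj}) \wedge a_{ij} + a_{il} \wedge a_{lj} = 0.
\end{equation}
Comparing the equations for $(i,j)$ and $(j,i)$ gives $\lambda_{12}\lambda_{23}\lambda_{31} = \lambda_{21}\lambda_{32}\lambda_{13}$. For given $\lambda_{ij}$, the equations \eqref{Wedge} impose three independent linear conditions on the diagonal of $A$. So the commuting solutions of \eqref{FirstOrder} form a set of dimension at most $5 + 3 = 8$. As $\dim U^3 = 6$, the dimension bound follows.

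For existence write $w_j = w_{j1}\eta_1 + w_{j2}\eta_2$. In $\mathbb{P}^3$ with coordinates $(\zeta_0 : \zeta_1 : y_1 : y_2)$ consider the six points
\[
P_i = (1 : 0 : \langle t_i, \eta_1 \rangle : \langle t_i, \eta_2 \rangle), \qquad Q_j = (0 : 1 : -w_{j2} : w_{j1}).
\]
No four of them are coplanar, so they lie on a twisted cubic. Parametrizing it, we regard the coordinates as binary cubic forms and the points as points of $\mathbb{P}^1$. The zeros of $\zeta_1$ are the $P_i$, and those of $\zeta_0$ are the $Q_j$. Let $S_n$ be the space of binary forms of degree $n$. Since $\zeta_0$ and $\zeta_1$ are coprime,
\[
S_5 = \zeta_0S_2 \oplus \zeta_1S_2, \qquad S_8 = \zeta_0^2S_2 \oplus \zeta_0\zeta_1S_2 \oplus \zeta_1^2S_2.
\]
Define $\alpha_m, \beta_m \in \End(S_2)$ by $y_mv = \zeta_0\alpha_m(v) + \zeta_1\beta_m(v)$. The middle component of the equation $y_1y_2v = y_2y_1v$ gives $[\alpha_1,\beta_2] = [\alpha_2,\beta_1]$.

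Identify $S_2$ with $k^3$ by evaluation at the $P_i$, and put $A = \beta_2\eta_1 - \beta_1\eta_2$. Then $\alpha_m$ is diagonal with entries $\langle t_i, \eta_m \rangle$, so the commutator identity says that $\langle t_i - t_j, a_{ij} \rangle = 0$. Evaluation at the $Q_j$ shows that $A$ is conjugate to $\diag(w_1,w_2,w_3)$. Its common eigenvectors are the quadratic forms vanishing at two of the $Q_j$. They vanish at no $P_i$, so none lies in a coordinate plane.

Suppose that $a_{ij} = 0$. Then \eqref{Wedge} gives $a_{il} = 0$ or $a_{lj} = 0$. In the first case the $i$th coordinate plane is invariant, and so contains an eigenvector. In the second case the $j$th basis vector is an eigenvector. Both are impossible.
\end{proof}

\begin{Prop}
\label{PLarge}
If $f \geq 2$, then \eqref{Goal} holds.
\end{Prop}
\begin{proof}
We may assume that $\pi^{\leq 1}(X)$ is finite. Choose independent forms $\eta_1, \eta_2$ fixed by the Cartier operator, and let $U$ and $O$ be as in Lemma \ref{LCubic}. Let $\Phi$ be the set of $A \in \gl_3 \otimes H^0(\omega)$ for which $d + A$ is dormant. By Lemma \ref{LCommute} each $A \in \Phi$ is triangularizable, with diagonal entries in the finite set $\ker(1-C)$. So the joint eigenvalues are locally constant on $\Phi$. A commuting tuple with distinct joint eigenvalues is diagonalizable. Hence $O$ is open in $\Phi$.

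\emph{Step 1: The parameter spaces.} Fix $x \in X$ and put $n = 9g$. Let $\mathcal{M}$ be the moduli space of semistable bundles $W$ of rank three and degree zero, together with a basis of $W_x$. Since $H^0(\End W(-x)) = 0$, it is a smooth algebraic space of dimension $n$. Its tangent space at the trivial bundle $o$ is $T = \gl_3 \otimes H^1(\OO_X)$. Since $H^1(\End W \otimes \omega(x)) = 0$, the connections with at most a simple pole at $x$ form an affine bundle $\mathcal{A} \to \mathcal{M}$ of rank $n$. Its fiber over $o$ is $\gl_3 \otimes H^0(\omega) = T^\vee$. The residue is a morphism $\res: \mathcal{A} \to \mathfrak{sl}_3$ that vanishes on this fiber. Let $\mathcal{F} \subset \mathcal{A}$ be the closed subspace of regular dormant connections. By Cartier descent it is isomorphic to an open part of the Frobenius twist of $\mathcal{M}$, so it has pure dimension $n$.

Let $\widetilde{\mathcal{M}} = \Spec \OO_{\mathcal{M}}[s, \mm_o/s]$ be the deformation to the tangent space at $o$. It is smooth over the $s$-line, with fiber $T$ over $s = 0$ and fiber $\mathcal{M}$ elsewhere. Put $\widetilde{\mathcal{A}} = \mathcal{A} \times_{\mathcal{M}} \widetilde{\mathcal{M}}$. This space is smooth of dimension $2n+1$, with special fiber $T \times T^\vee$. The map $\mu = \res/s: \widetilde{\mathcal{A}} \to \mathfrak{sl}_3$ is regular, and on the special fiber
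\[
\mu(\xi, A) = \pm[\xi, A],
\]
where the bracket combines the commutator with the Serre pairing. To see this, describe a first order deformation of $\OO_X^3$ by a transition matrix $1 + \varepsilon\xi$ between $X \setminus \{x\}$ and a neighborhood of $x$. For a connection deforming $d + A$, the first order terms on the two charts differ by $\pm(d\xi + [A,\xi])$. The term on $X \setminus \{x\}$ has no residue at $x$ by the residue theorem, and $d\xi$ has none either. This proves the formula.

\emph{Step 2: The limit of the dormant locus.} Let $\mathcal{N} \subset \widetilde{\mathcal{A}}$ be the zero locus of $\mu$, and let $\widetilde{\mathcal{F}} \subseteq \mathcal{N}$ be the closure of $\mathcal{F} \times \{s \neq 0\}$. It has pure dimension $n+1$. Its special fiber $\widetilde{\mathcal{F}}_0$ has pure dimension $n$, lies in $T \times \Phi$, and contains $\{0\} \times O$. Since $O$ is open in $\Phi$, the set $\widetilde{\mathcal{F}}_0 \cap (T \times O)$ has dimension $n$. It is closed in
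\[
\{(\xi, A) \in T \times O : [\xi, A] = 0\}.
\]
This last set is the conormal bundle of $O$ in $T^\vee$, so it is irreducible of dimension $n$. Hence the two sets are equal.

\emph{Step 3: A special point.} As $J_0$ has $p$-rank $f$, the space $\Lie J_0 \subseteq H^1(\OO_X)$ contains the part on which Frobenius is bijective. That part is dual to the span of $\ker(1-C)$. So $\Lie J_0 \to U^\vee$ is surjective, and we can lift the elements $t_1, t_2$ of Lemma \ref{LCubic} to $\Lie J_0$. Put $\xi = \diag(t_1,t_2,0)$ and choose $A \in O$ satisfying \eqref{FirstOrder}. Then $[\xi, A] = 0$, so $(\xi,A) \in \widetilde{\mathcal{F}}_0$ by Step 2.

A matrix commuting with $\xi$ is diagonal, and if it also commutes with $A$ it is scalar. This common centralizer is the annihilator, under the trace form, of the image of the derivative of $\mu$ along the special fiber. So that image is $\mathfrak{sl}_3$, and $\mathcal{N}$ is smooth of dimension $2n - 7$ at $(\xi,A)$.

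\emph{Step 4: A dimension count.} Map $J_0^2$ to $\mathcal{M}$ by $(L_1,L_2) \mapsto L_1 \oplus L_2 \oplus \OO_X$, using a Poincar\'e bundle trivialized along $x$. Let $S$ be the deformation of $J_0^2$ to its tangent space at the origin. It is smooth and irreducible, and we get a morphism $S \to \widetilde{\mathcal{M}}$ sending $(t_1,t_2)$ to $\xi$. The diagonal entries of $\mu$ vanish identically on $\widetilde{\mathcal{A}} \times_{\widetilde{\mathcal{M}}} S$, because a connection with a single simple pole on a line bundle of degree zero has residue zero. So $\mathcal{Z} = \mathcal{N} \times_{\widetilde{\mathcal{M}}} S$ is cut out by six equations, and its components have dimension at least $\dim S + n - 6$. By Step 3, the space $\mathcal{Z} \times_{\mathcal{N}} \widetilde{\mathcal{F}}$ has a component $\mathcal{I}$ through $((t_1,t_2),A)$ with
\[
\dim \mathcal{I} \geq (\dim S + n - 6) + (n+1) - (2n-7) = \dim S + 2.
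\]
Near this point, the fiber of $\mathcal{I} \to S$ consists of elements of $O$ satisfying \eqref{FirstOrder}. By Lemma \ref{LCubic} it has dimension at most two there. Hence $\mathcal{I} \to S$ is dominant.

At our point, $b(c) = a_{31}a_{13} + a_{32}a_{23}$ is a non-trivial linear combination of $\ell_1^2$ and $\ell_2^2$. It is non-zero in $H^0(\omega^2)$, as $\ell_1/\ell_2$ is not constant. So the conditions $s \neq 0$ and $b(c) \neq 0$ define a dense open subset of $\mathcal{I}$. Its image in $J_0^2$ contains a dense open set, and hence an admissible pair. Now Proposition \ref{PFamily}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
If neither Proposition \ref{PSmall} nor Proposition \ref{PLarge} applies, then $g - 1 \leq f \leq 1$. So $g = 2$ and $f = 1$, and Proposition \ref{POdd} or \ref{PEven} applies. Thus \eqref{Goal} always holds, and the theorem follows from Theorem A.
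\end{proof}

\begin{Bem}
The bundles in \cite{Pauly} and \cite{Staebler} have rank two. We do not claim that $r = 2$ is possible on every curve, and the proof does not determine the least possible $e$.
\end{Bem}

\begin{Ko}
Let $Y$ be a normal proper variety that maps onto a smooth curve of genus at least two. Then neither $h_Y^{\loc}$ nor $h_Y$ is an isomorphism.
\end{Ko}
\begin{proof}
The Stein factorization gives a map $u: Y \to X$ to a smooth curve of genus at least two with $u_\ast\OO_Y = \OO_X$. By flat base change each torsor $P_G$ over $X$ pulls back to a torsor with only constant functions. So $\pi^{\leq e}(Y)$ surjects onto $\pi^{\leq e}(X)$, and Theorems A and B apply.
\end{proof}

\section{Singular curves}
\label{SSingular}

In this final section we settle the base change problem in dimension one. The answers for $\pi$ and $\pi^{\loc}$ turn out to be different.

\begin{Theo}
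Let $X$ be a reduced connected proper curve over $k$, and let $\gamma$ be the sum of the genera of the components $X_i$ of its normalization.
\begin{enumerate}[(a)]
\item $h_X^{\loc}$ is an isomorphism if and only if $X$ is seminormal and $\gamma \leq 1$.
\item $h_X$ is an isomorphism if and only if $X$ is seminormal and either $\gamma = 0$ or $\gamma = \dim H^1(\OO_X) = 1$.
\end{enumerate}
\end{Theo}
\begin{proof}
If $X$ is not seminormal, then $\Pic_X$ contains $\mathbb{G}_a$ \cite[\S 9.2]{BLR}. This gives infinitely many line bundles trivialized by $F$, so neither map is an isomorphism by Theorem A.

Assume that $X$ is seminormal. A bundle on $X$ is then a bundle on the normalization together with an identification of the fibers above each singular point. A trivialization of $F^{e\ast}E$ determines a basis of every closed fiber of $E$, and so determines these identifications. Hence a representation of $\pi^{\leq e}(X)$ is the same as a vector space with an action of each $\pi^{\leq e}(X_i)$, with no relation between the actions.

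(a) The group scheme $\pi^{\leq e}(X_i)$ is trivial in genus zero, and finite and non-trivial in genus one \cite{Nori2}. In higher genus it is infinite for large $e$ by Theorem B. By Theorem A it remains to show that $\pi^{\leq 1}(X)$ is infinite if $X_1$ and $X_2$ are both elliptic. In that case $\pi^{\leq 1}(X_1)$ and $\pi^{\leq 1}(X_2)$ are each $\mu_p$ or $\alpha_p$. Let generators of their Lie algebras act on $k^2$ by non-scalar matrices $a$ and $vbv^{-1}$, where $v \in \mathrm{GL}_2(k)$ varies. Let the other components act trivially. The number $\tr(avbv^{-1})$ depends only on the composition factors of the resulting representation, and it is a non-constant function of $v$. So there are infinitely many irreducible representations.

(b) By Theorem A we must decide when all connected finite \'etale covers of $X$ satisfy the condition in (a). Such covers are seminormal. If $\gamma = 0$, the same holds for every cover. If $\dim H^1(\OO_X) = 1$, every connected cover has arithmetic genus one, hence $\gamma \leq 1$. If $\gamma = 1 < \dim H^1(\OO_X)$, the dual graph of $X$ contains a cycle. Then $X$ has a connected \'etale double cover that splits over the normalization, and this cover has $\gamma = 2$.
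\end{proof}

\begin{thebibliography}{99}

\bibitem{BdS} I.~Biswas and J.~P.~dos Santos, \emph{Vector bundles trivialized by proper morphisms and the fundamental group scheme, II}, The arithmetic of fundamental groups (PIA 2010), Springer, 2012.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BO} D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem{Ershov} M.~Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{SGA6} A.~Grothendieck et al., \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in Math. 225, Springer, 1971.

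\bibitem{Hochschild} G.~Hochschild, \emph{Cohomology of restricted Lie algebras}, Amer. J. Math. \textbf{76} (1954), 555--580.

\bibitem{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{LP} H.~Lange and C.~Pauly, \emph{On Frobenius-destabilized rank-2 vector bundles over curves}, arXiv:math/0309456.

\bibitem{LT1} L.~Li and N.~Tian, \emph{Base change of fundamental group schemes}, arXiv:2602.11110.

\bibitem{LT2} L.~Li and N.~Tian, \emph{Base change of local fundamental group schemes}, arXiv:2611.15643.

\bibitem{MS1} V.~B.~Mehta and S.~Subramanian, \emph{On the fundamental group scheme}, Invent. Math. \textbf{148} (2002), 143--150.

\bibitem{MS2} V.~B.~Mehta and S.~Subramanian, \emph{Some remarks on the local fundamental group scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{118} (2008), 207--211.

\bibitem{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

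\bibitem{Nori} M.~V.~Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. \textbf{91} (1982), 73--122.

\bibitem{Nori2} M.~V.~Nori, \emph{The fundamental group-scheme of an abelian variety}, Math. Ann. \textbf{263} (1983), 263--266.

\bibitem{Pauly} C.~Pauly, \emph{A smooth counterexample to Nori's conjecture on the fundamental group scheme}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2707--2711.

\bibitem{Raynaud} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{Staebler} A.~St\"abler, \emph{On base change of the fundamental group scheme}, arXiv:1205.6550.

\end{thebibliography}
\end{document}
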